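\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CP}{\operatorname{CP}}

\title[Sharp positive Hahn-Banach separation theorems]{Sharp positive Hahn-Banach separation theorems and Haagerup's problems for subadditive weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the four positive Hahn-Banach separation theorems of Haagerup and Choi: we find the optimal margin of separation, remove the convexity assumption, and treat completely positive maps from any C$^*$-algebra into any von Neumann algebra.
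For convex hereditary sets in a von Neumann algebra or its predual, we show that closedness can be weakened to monotone closedness exactly when the algebra is finite.
Hence Haagerup's problem on subadditive weights has a positive answer precisely for finite von Neumann algebras.
We also answer it positively on all algebras under norm lower semi-continuity, and prove that preservation of directed suprema by a subadditive weight is decided on commutative subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

Our first result is a quantitative separation theorem for hereditary sets that need not be convex.

\begin{theoremA}
Let $M$ be a von Neumann algebra and $A$ a C$^*$-algebra, and fix a row of the following table.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{cllll}
&\text{cone }C&\text{topology}&\text{tests}&\text{margin }m(d)\\\hline
(1)&M^+&\sigma\text{-weak}&\omega\in M_*^+,\ \|\omega\|\le1&d^2\\
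(2)&M_*^+&\text{norm}&x\in M^+,\ \|x\|\le1&\frac12(1-\sqrt{1-d^2})\\
(3)&A^+&\text{norm}&\omega\in A^{*+},\ \|\omega\|\le1&d^2\\
(4)&A^{*+}&\text{weak}^*&a\in A^+,\ \|a\|\le1&\frac12(1-\sqrt{1-d^2})\\
(5)&\CP(A,M)&\text{point-}\sigma\text{-weak}&u_{\rho,x},\ \|\rho\|\le1,\ 0\le x\le1&\frac12(1-\sqrt{1-d^2})
\end{array}\]
Let $F\subset C$ be a non-empty hereditary set with closed bounded parts, and let $v'\in C\setminus F$ have norm one and distance $d$ from $F$.
Then $0<d\le1$, and for every $0<t<m(d)$ there is a compact set $K$ of tests such that
\[\max_{u\in K}\,(u(v')-u(v))>t\qquad\text{for all }v\in F.\tag{$*$}\]
If $F$ is convex, then $K$ can be taken to consist of one test.
In each row and for each $d\in(0,1]$, the value $m(d)$ is the largest that is valid for all algebras.
\end{theoremA}

\noindent Here $F$ is \emph{hereditary} if $0\le w\le v\in F$ implies $w\in F$, and its \emph{bounded parts} are the sets $\{v\in F:\|v\|\le r\}$.
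Compactness refers to the norm in (1), (4), (5), and to the weak$^*$ topology in (2), (3).
The cone $\CP(A,M)$ of completely positive maps carries the completely positive order and the completely bounded norm.
Its tests are defined as follows.
For $\rho\in M_*^+$ with Gelfand-Naimark-Segal triple $(\pi,H,\Omega)$ and for $x\in A\otimes_{\max}\pi(M)'$, we put
\[u_{\rho,x}(\Phi):=\langle\Phi_\rho(x)\Omega,\Omega\rangle,\qquad\text{where}\quad\Phi_\rho(a\otimes y):=\pi(\Phi(a))y.\]
These functionals are normed by the supremum over contractive $\Phi\in\CP(A,M)$.

For convex $F$, division of the test $u$ by $u(v')-t$ gives a positive functional that exceeds one at $v'$ and is at most one on $F$.
This qualitative statement was proved in the cases (1)--(3) by Haagerup \cite{Haa75}.
The case (4) was his Problem 2.7, solved by Choi \cite{Cho25}.
The cone in (5) contains those in (1) and (4) as the cases $A=\mathbb C$ and $M=\mathbb C$.
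In contrast to the separation theorems for matrix convex sets \cite{EW97} and operator convex cones \cite{KR05}, no invariance of $F$ under multiplication by operators is assumed.
Separation of non-convex hereditary subsets of $\mathbb R^n_+$ by minima of linear functionals is familiar from abstract convexity \cite{Rub00}.

The two hypotheses on $F$ are necessary for separation: as a function of $v$, the left side of $(*)$ is decreasing, vanishes at $v'$, and is continuous on bounded sets.
For convex sets, however, closedness may follow from much weaker conditions.
We call $F$ \emph{monotone closed} if it contains the supremum of each of its bounded increasing nets.
We call $F\subset M^+$ \emph{commutatively monotone closed} if this holds for nets of mutually commuting elements.

\begin{theoremB}
Let $M$ be a von Neumann algebra.
\begin{enumerate}
\item[(1)] Every commutatively monotone closed convex hereditary subset of $M^+$ is monotone closed.
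\item[(2)] Such a set is $\sigma$-weakly closed if and only if it is norm closed.
\item[(3)] All such sets are $\sigma$-weakly closed if and only if $M$ is finite.
Likewise, all monotone closed convex hereditary subsets of $M_*^+$ are norm closed if and only if $M$ is finite.
\end{enumerate}
\end{theoremB}

Theorem B bears on the other two problems in \cite{Haa75}.
A \emph{subadditive weight} is a monotone, subadditive, positively homogeneous function $\varphi:M^+\to[0,\infty]$ with $\varphi(0)=0$.
Problem 1.10 asks whether a subadditive weight that preserves directed suprema is $\sigma$-weakly lower semi-continuous.
Bikchentaev proved this for commutative and for finite-dimensional $M$ \cite{Bik11,Bik13}, and Choi and Jo recently disproved it for $B(\ell^2)$ \cite{CJ26}.
Problem 1.11 asks whether an additive weight is normal if it is normal on commutative subalgebras, and Blecher and Choi showed that it is \cite{BC26}.
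We settle the first question for every $M$ and extend the second result to subadditive weights.

\begin{corollary*}
Let $\varphi$ be a subadditive weight on $M$ that preserves directed suprema on each commutative von Neumann subalgebra.
Then $\varphi$ preserves directed suprema on $M$.
It is a pointwise supremum of positive normal functionals if and only if it is norm lower semi-continuous.
This is automatic if $M$ is finite or $\varphi(1)<\infty$, and it fails for some such $\varphi$ on every $M$ that is not finite.
\end{corollary*}

The proof of Theorem A builds on the scheme of Haagerup and Choi, in which unbounded majorants are suppressed before a limit is taken.
In particular, the idea of letting the reference functional vary along the net comes from \cite{Cho25}.
For Theorem B we borrow from \cite{BC26} the splitting of a telescoping series into two orthogonal series and the use of the non-commutative Egorov theorem.
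The spectral cut-offs in \cite{BC26} are controlled by additivity of the weight, and we replace them by exact cut-offs on a smaller projection.
The negative half of Theorem B (3) is derived from the example in \cite{CJ26}.

Section 2 contains the lemmas, and Section 3 proves the two theorems and the corollary.

\section{Preliminaries}

We use three classical facts.
Let $E$ be a real Banach space, and let $G\subset E^*$ meet every closed ball in a weakly$^*$ closed set.
The Banach-Dieudonn\'e theorem says that for $T\notin G$ there is a norm compact absolutely convex set $L\subset E$ with $(T+L^\circ)\cap G=\emptyset$, where $L^\circ$ is the absolute polar.
The Krein-\v Smulian theorem says that $G$ is weakly$^*$ closed if it is convex; see \cite[V.5]{DS58} for both.
The minimax theorem \cite{Fan53} says that $\max_x\inf_yf(x,y)=\inf_y\max_xf(x,y)$ if $x$ ranges over a compact convex set, $y$ ranges over a convex set, and the real function $f$ is upper semi-continuous and concave in $x$ and convex in $y$.

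\subsection{Suppression of completely positive maps}

Let $M\subset B(H)$, and let $\Lambda\in\CP(A,M)$ have the minimal Stinespring dilation $\Lambda=V^*\sigma(\cdot)V$.
We recall Theorems 1.3.1 and 1.4.2 of \cite{Arv69}, which for non-unital $A$ are applied to the normal extension to $A^{**}$.
There is a normal unital $*$-homomorphism $\sigma':M'\to\sigma(A)'$ with $\sigma'(y)V=Vy$.
Moreover,
\[\theta(h):=V^*h\sigma(\cdot)V\]
defines an order isomorphism from the self-adjoint part of $\sigma(A)'$ onto the space of maps $T:A\to B(H)$ with $-c\Lambda\le T\le c\Lambda$ for some $c>0$.
For $h\ge0$ we have $\|\theta(h)\|=\|V^*hV\|$.

For a unitary $w\in M'$ we have $\theta(\sigma'(w)^*h\sigma'(w))=w^*\theta(h)(\cdot)w$.
Hence $\theta(h)$ takes values in $M$ if and only if $h$ belongs to the von Neumann algebra $\sigma(A)'\cap\sigma'(M')'$.
We call the restriction of $\theta$ to this algebra the \emph{Radon-Nikodym map} of $\Lambda$.
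The next lemma uses the parallel sum of \cite{AD69} in the role of the functions $f_\delta$ of \cite{Haa75,Cho25}.

\begin{lemma}\label{suppress}
Let $\Phi,\Psi\in\CP(A,M)$, and let $T:A\to M$ satisfy $-\Psi\le T\le\Psi$ and $T\le\Phi$.
For every $\varepsilon>0$ there is $\Phi_\varepsilon\in\CP(A,M)$ such that
\[\Phi_\varepsilon\le\Phi,\qquad\Phi_\varepsilon\le(1+\varepsilon^{-1})\Psi,\qquad T\le\Phi_\varepsilon+\varepsilon\Psi.\]
\end{lemma}
\begin{proof}
With the Radon-Nikodym map of $\Phi+\Psi$, write $\Phi=\theta(h)$, $\Psi=\theta(k)$, and $T=\theta(f)$.
Then $h+k=1$, $-k\le f\le k$, and $f\le h$.
Put
\[n:=1+\varepsilon^{-1},\qquad g:=h(h+nk)^{-1},\qquad h_\varepsilon:=(1-g)^2h+ng^2k=nhk(h+nk)^{-1}.\]
The operators $h,k,g$ commute, so $0\le h_\varepsilon\le h$ and $h_\varepsilon\le nk$.
We have
\[2\varepsilon(gf+fg)=(\varepsilon+g)f(\varepsilon+g)-(\varepsilon-g)f(\varepsilon-g)\le2(\varepsilon^2+g^2)k,\]
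and therefore
\[f=(1-g)f(1-g)+(gf+fg)-gfg\le(1-g)^2h+\varepsilon k+\varepsilon^{-1}g^2k+g^2k=h_\varepsilon+\varepsilon k.\]
Take $\Phi_\varepsilon:=\theta(h_\varepsilon)$.
\end{proof}

\subsection{From approximate domination to exact domination}

The margins in Theorem A come from the following estimates.
For density matrices, part (2) is a form of the Datta-Renner lemma \cite{DR09}, which was sharpened in \cite{RLD25}; see \cite{LQZ26} for a version in von Neumann algebras.
We need it in the completely bounded norm.
The proof of (1) uses the usual device for completing a contractive operator matrix.

\begin{lemma}\label{distance}
\leavevmode
\begin{enumerate}
\item[(1)] Let $x,y\in A^+$ satisfy $\|x\|\le1$ and $x\le y+\delta$, where $0<\delta<1$.
Then there is $z\in A$ with $0\le z\le y$ and $\|x-z\|\le\sqrt\delta$.
\item[(2)] Let $\Phi',\Phi,\Psi\in\CP(A,M)$ satisfy $\|\Phi'\|\le1$, $\Phi'\le\Phi+\Psi$, and $\|\Psi\|\le\delta$, where $0<\delta<\frac12$.
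Then there is $\Phi_0\in\CP(A,M)$ with $\Phi_0\le\Phi$ and $\|\Phi'-\Phi_0\|_{cb}\le2\sqrt{\delta(1-\delta)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)
We compute in the unitization.
Let $g:=(y(y+\delta)^{-1})^{\frac12}\in A$ and $s:=(\delta(y+\delta)^{-1})^{\frac12}$, so that the row $R:=(g\ \ s)$ satisfies $RR^*=1$.
Write
\[Z:=R^*xR=\begin{pmatrix}a&b\\b^*&c\end{pmatrix}.\]
From $x\le y+\delta$ we get $0\le a\le y$ and $0\le c\le\delta$, and from $Z^2\le Z$ we get $b^*b+c^2\le c\le\delta$.
Since $\delta<1$, the element $r:=(\delta-c^2)^{\frac12}$ is invertible, and $k:=br^{-1}$ is a contraction.
Put $z:=g(a+kck^*)g\in A$.
Then $0\le z\le g(y+\delta)g=y$, and $x=RZR^*$ gives
\[x-z=R\begin{pmatrix}k&0\\0&1\end{pmatrix}\begin{pmatrix}-c&r\\r&c\end{pmatrix}\begin{pmatrix}k^*&0\\0&1\end{pmatrix}R^*.\]
The middle matrix is self-adjoint with square $\delta$, so $\|x-z\|\le\sqrt\delta$.

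(2)
With the Radon-Nikodym map of $\Phi+\Psi$, write $\Phi=\theta(h)$, $\Psi=\theta(k)$, and $\Phi'=\theta(h')$, where $h+k=1$ and $0\le h'\le1$.
Put
\[\Phi_0:=\frac{1-2\delta}{1-\delta}\,\theta(hh'h).\]
Since $hh'h\le h^2\le h$, we have $0\le\Phi_0\le\Phi$.
The operators $W_1:=h'^{\frac12}V$ and $W_2:=h'^{\frac12}kV$ satisfy $\|W_1\|^2\le1$ and $\|W_2\|^2\le\|V^*kV\|\le\delta$, and
\[\Phi'=W_1^*\sigma(\cdot)W_1,\qquad\theta(hh'h)=(W_1-W_2)^*\sigma(\cdot)(W_1-W_2).\]
With $\gamma:=\sqrt{\delta(1-2\delta)}$, expansion of the products shows that
\[\Phi'-\Phi_0=\frac1{1-\delta}W^*(\beta\otimes\sigma(\cdot))W,\qquad W:=\begin{pmatrix}W_1\\\gamma\delta^{-1}W_2\end{pmatrix},\qquad\beta:=\begin{pmatrix}\delta&\gamma\\\gamma&-\delta\end{pmatrix}.\]
The estimate follows from $\|W\|^2\le2(1-\delta)$ and $\|\beta\|=\sqrt{\delta(1-\delta)}$.
\end{proof}

\subsection{Positive functionals on completely positive maps}

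\begin{definition}
Let $Q$ be the set of contractions in $\CP(A,M)$, and let $X$ be its real linear span.
Let $E_0$ be the real span of the functionals $T\mapsto\omega(T(a))$ on $X$, where $a\in A^{sa}$ and $\omega\in M_*^{sa}$.
We denote by $E$ the completion of $E_0$ for the norm $\|u\|:=\sup_Q|u|$, regarded as a space of functionals on $X$, and by $E^+$ the set of $u\in E$ that are non-negative on $Q$.
\end{definition}

The set $Q$ is point-$\sigma$-weakly compact and the elements of $E$ are continuous on it.
Thus the convex hull of $Q\cup-Q$ embeds in $E^*$ as a weakly$^*$ compact absolutely convex norming set, which is the unit ball by the bipolar theorem.
Hence $X=E^*$.
In particular, if $\|T\|_{E^*}\le r$, then $-\Psi\le T\le\Psi$ for some $\Psi\in rQ$.
For $A=\mathbb C$ the space $E$ is $M_*^{sa}$ with an equivalent norm, and for $M=\mathbb C$ it is $A^{sa}$.
In both cases $E^+$ is the usual positive cone, on which the norm is the usual one.

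Let $\rho\in M_*^+$ have the triple $(\pi,H,\Omega)$, and put $N:=\pi(M)'$.
We call a representation of $A\otimes_{\max}N$ \emph{admissible} if it is the product $\sigma\times\sigma'$ of a non-degenerate representation $\sigma$ of $A$ and a commuting normal unital representation $\sigma'$ of $N$.
The dilation of $\pi\circ\Phi$ gives $\Phi_\rho=V^*(\sigma\times\sigma')(\cdot)V$ with $\sigma\times\sigma'$ admissible and $\|V\|^2\le\|\Phi\|$.
So $\Phi_\rho$ is well-defined and positive, and $|u_{\rho,x}|\le\|\rho\|\|x\|$ on $Q$.
Since $u_{\rho,x}\in E_0$ for self-adjoint algebraic tensors $x$, every test in (5) lies in the unit ball of $E^+$.
The converse holds in the following form.

\begin{lemma}\label{tests}
If $u\in E^+$ and $\|u\|<1$, then $u=u_{\rho,x}$ with $\|\rho\|\le1$ and $0\le x\le1$.
\end{lemma}
\begin{proof}
For $\rho\in M_*^+$ put $\hat\rho(\Phi):=\|\rho\circ\Phi\|$.
This is additive and positively homogeneous in both variables, is lower semi-continuous on $Q$, and satisfies $\sup_{\|\rho\|\le1}\hat\rho(\Phi)=\|\Phi\|$.

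We first show that for $v\in E$ and $c>\|v\|$ there is $\rho\in M_*^+$ with $\|\rho\|\le c$ and $v\le\hat\rho$ on $\CP(A,M)$.
If $w$ is an upper semi-continuous affine function on $Q$ with $w(0)=0$ and $w\le c_0$, then the minimax theorem gives
\[\inf_{\|\rho\|\le c_0}\max_Q\,(w-\hat\rho)=\max_{\Phi\in Q}\,(w(\Phi)-c_0\|\Phi\|)=0.\]
Choose $c_n>0$ with $c_0\ge\|v\|$ and $\sum_{n\ge0}c_n\le c$.
By induction we find $\rho_n\in M_*^+$ with $\|\rho_n\|\le c_n$ and $v-\hat\rho_0-\dots-\hat\rho_n\le c_{n+1}$ on $Q$.
Their sum is the required $\rho$.

Now take $\psi_0\in M_*^+$ and $\varepsilon>0$ with $u\le\hat\psi_0$ and $\|\psi_0\|\le1-4\varepsilon$.
Write $u=\sum_{k\ge0}v_k$ with $v_k\in E_0$ and $\sum_{k\ge1}2^k\|v_k\|\le\varepsilon$.
For $k\ge1$, the first step applied to $\pm v_k$ gives $\psi_k\in M_*^+$ with $|v_k|\le\hat\psi_k$ and $\|\psi_k\|\le3\|v_k\|$.
Only countably many $\omega\in M_*^{sa}$ are needed to express all the $v_k$, so there is $\psi\in M_*^+$ with $\|\psi\|\le\varepsilon$ such that each of them lies between two multiples of $\psi$.
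Put
\[\rho:=\psi+\psi_0+\sum_{k\ge1}2^k\psi_k.\]
Then $\|\rho\|\le1$, $0\le u\le\hat\rho$, and $|v_k|\le2^{-k}\hat\rho$ for $k\ge1$.
Each of the above $\omega$ has the form $\langle\pi(\cdot)y\Omega,\Omega\rangle$ with $y\in N^{sa}$.
Hence $v_k=u_{\rho,x_k}$ for self-adjoint algebraic tensors $x_k\in B:=A\otimes_{\max}N$.

Let $\sigma\times\sigma'$ be an admissible representation on $H_\sigma$, and let $V:H\to H_\sigma$ be a bounded operator with $Vy=\sigma'(y)V$ for $y\in N$.
Then $V^*\sigma(\cdot)V$ takes values in $\pi(M)$, which is isomorphic to a direct summand of $M$, so it equals $\pi\circ\Phi$ for some $\Phi\in\CP(A,M)$.
For $\zeta:=V\Omega$ we have
\[u_{\rho,x}(\Phi)=\langle(\sigma\times\sigma')(x)\zeta,\zeta\rangle\quad(x\in B),\qquad\hat\rho(\Phi)=\|\zeta\|^2.\tag{2.1}\]
These vectors $\zeta$ form a dense subspace of $H_\sigma$.
Indeed, $\sigma'$ is contained in a multiple of the identity representation of $N$ \cite[IV.5.5]{Tak02}, so the ranges of the intertwiners $V$ are total; furthermore $V\pi(z)$ is again an intertwiner for $z\in M$, and $\Omega$ is cyclic for $\pi(M)$.
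It follows that $\|(\sigma\times\sigma')(x_k)\|\le2^{-k}$ for $k\ge1$.

Let $J$ be the intersection of the kernels of all admissible representations.
We have shown that $\sum_kx_k$ converges in $B/J$ to a self-adjoint element $\dot x$.
Every $\Phi_\rho$ vanishes on $J$, so $u=u_{\rho,x}$ for any lift $x$ of $\dot x$.
Finally, $0\le u\le\hat\rho$ and (2.1) imply $0\le\dot x\le1$, so the lift can be chosen to be a positive contraction.
\end{proof}

\subsection{Convergence after cutting by a projection}

We use the non-commutative Egorov theorem \cite[II.4.13]{Tak02} in the following form.

\begin{lemma}\label{egorov}
Let $b_i\in M^+$ be a net converging $\sigma$-weakly to zero, $e\in M$ a projection, $\rho\in M_*^+$, and $\varepsilon>0$.
There are a projection $e'\le e$ and an increasing sequence of indices $i_n$ such that $\rho(e-e')\le\varepsilon$ and $\|e'b_{i_n}e'\|\to0$.
If the net is a sequence, then $b_{i_n}$ can be taken to be a subsequence.
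\end{lemma}
\begin{proof}
Starting from $e_0:=e$, choose $i_n$ with $\rho(e_{n-1}b_{i_n}e_{n-1})\le4^{-n}\varepsilon$ and put $e_n:=e_{n-1}-1_{(2^{-n},\infty)}(e_{n-1}b_{i_n}e_{n-1})$.
Then $\rho(e_{n-1}-e_n)\le2^{-n}\varepsilon$ and $\|e_nb_{i_n}e_n\|\le2^{-n}$.
Take $e':=\inf_ne_n$.
\end{proof}

Let $F\subset M^+$ be non-empty, convex, hereditary, and commutatively monotone closed.
Its gauge $\varphi(x):=\inf\{\lambda>0:x\in\lambda F\}$ is a subadditive weight, $F=\{\varphi\le1\}$, and $\varphi$ preserves suprema of bounded increasing commuting nets.
Put
\[\nu(a):=\varphi(a^*a)^{\frac12}\in[0,\infty],\qquad a\in M.\]
Clearly $\nu(ba)\le\|b\|\nu(a)$.
For $\lambda_k>0$, the Cauchy-Schwarz inequality gives
\[\Bigl|\sum_kc_k\Bigr|^2\le\Bigl(\sum_k\lambda_k\Bigr)\sum_k\lambda_k^{-1}c_k^*c_k.\]
With two terms this yields $\nu(a+b)\le\nu(a)+\nu(b)$.
As in \cite[Lemma 2.1]{BC26}, for a summable sequence $\lambda_k$ it also yields
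\[\nu\Bigl(\sum_kc_k\Bigr)\le\sum_k\lambda_k\qquad\text{if }\|c_k\|\le\lambda_k,\ \nu(c_k)\le\lambda_k,\text{ and }c_kc_l^*=0\text{ for }k\ne l,\tag{2.2}\]
because the elements $c_k^*c_k$ then commute.

\begin{lemma}\label{complete}
Let $s_n\to a$ in the norm of $M$, with $\nu(s_n)<\infty$ and $\nu(s_n-s_m)\to0$ as $n,m\to\infty$.
Then every non-zero projection $e\in M$ majorizes a non-zero projection $q$ such that $\nu(q(a-s_n))\to0$.
\end{lemma}
\begin{proof}
Take a normal state $\rho$ with $\rho(e)=1$, and put $q_0:=e$ and $p_0:=0$.
We construct integers $n_1<n_2<\cdots$, decreasing projections $q_k$, and increasing projections $p_k$ with $\nu(p_k)<\infty$, such that $b_k:=s_{n_k}$ satisfies
\[(1+\nu(p_{k-1}))\|a-s_n\|\le2^{-k},\qquad\nu(s_n-b_k)\le2^{-k}\qquad(n\ge n_k),\tag{2.3}\]
\[q_kb_k(1-p_k)=0,\qquad\rho(q_{k-1}-q_k)\le2^{-k-1}.\tag{2.4}\]
At stage $k$, first choose $n_k$ so that (2.3) holds.
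The element $w:=q_{k-1}b_k(1-p_{k-1})$ satisfies $\nu(w)\le\nu(b_k)+\|b_k\|\nu(p_{k-1})<\infty$.
Choose $\delta>0$ with $\rho(1_{(0,\delta)}(ww^*))\le2^{-k-1}$, and put
\[q_k:=q_{k-1}-1_{(0,\delta)}(ww^*),\qquad p_k:=p_{k-1}+1_{[\delta,\infty)}(w^*w).\]
Then $\nu(p_k-p_{k-1})\le\delta^{-\frac12}\nu(w)<\infty$, and (2.4) follows from $q_kb_k(1-p_{k-1})=q_kw=w(p_k-p_{k-1})$.

The projection $q:=\inf_kq_k$ is non-zero since $\rho(q)\ge\frac12$.
Put $r_k:=q(a-b_k)$ and $d_k:=q(b_{k+1}-b_k)$, and consider
\[c_k:=r_k(1-p_{k-1})-r_{k+1}(1-p_k)=d_k(1-p_{k-1})+r_{k+1}(p_k-p_{k-1}).\]
By (2.4) we have $d_k=d_kp_{k+1}$, and hence $c_k=c_k(p_{k+1}-p_{k-1})$.
Thus $c_kc_l^*=0$ whenever $|k-l|\ge2$.
By (2.3) we have $\|c_k\|\le4\cdot2^{-k}$ and
\[\nu(c_k)\le\nu(d_k)+\|d_k\|\nu(p_{k-1})+\|r_{k+1}\|\nu(p_k)\le4\cdot2^{-k}.\]
Now $r_m=r_mp_{m-1}+\sum_{k\ge m}c_k$ in norm.
Applying (2.2) separately to even and odd $k$, we get $\nu(r_m)\le9\cdot2^{-m}$.
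Therefore $\nu(q(a-s_n))\le10\cdot2^{-m}$ for $n\ge n_m$.
\end{proof}

\section{Proofs of theorems}

For a cone $C$ in Theorem A and a non-empty hereditary set $F\subset C$, define
\[D(z):=\inf\{\|w\|:w\in C\text{ and }z\le v+w\text{ for some }v\in F\},\qquad z\in C-C.\]
Theorem A is the combination of the next two results, the first of which identifies the exact margin for each $F$ and $v'$.

\begin{theorem}\label{exact}
In each row of Theorem A, let $F\subset C$ be a non-empty hereditary set with closed bounded parts, and let $v'\in C$.
If $0<t<D(v')$, then $(*)$ holds for a compact set $K$ of tests, which can be taken to be a singleton when $F$ is convex.
If $t>D(v')$, then $(*)$ holds for no set of tests.
\end{theorem}
\begin{proof}
If $v'\le v+w$ with $w\in C$, then $u(v')-u(v)\le\|w\|$ for every test $u$.
This proves the last assertion.

In the rows (2) and (3), the set of all tests is convex and weakly$^*$ compact.
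For $v\in F$, the maximum of $u(v'-v)$ over this set is $\|(v'-v)_+\|\ge D(v')$.
If $F$ is convex, the minimax theorem provides one test $u$ with $u(v'-v)\ge D(v')$ for all $v\in F$.

In the other rows $C=\CP(A,M)$, possibly with $A=\mathbb C$ or $M=\mathbb C$, and we use the duality $X=E^*$.
It suffices to find $K$ in the unit ball of $E^+$.
Indeed, if $K$ works for some $t'\in(t,D(v'))$, then $(t/t')K$ works for $t$, and in the row (5) it consists of tests by Lemma \ref{tests}.
Put
\[G:=\{T\in X:D(T)\le t\}.\]
Then $F+tQ-C\subset G$ and $v'\notin G$.

We claim that $G$ meets each closed ball of $E^*$ in a weakly$^*$ closed set.
Let $T_i\in G$ converge weakly$^*$ to $T$ with $\|T_i\|_{E^*}\le r$, and let $0<\varepsilon<1$.
Choose $\Phi_i\in F$ and $\Theta_i\in(t+\varepsilon)Q$ with $T_i-\Theta_i\le\Phi_i$.
With $R:=r+t+1$, there is $\Psi_i\in RQ$ such that $-\Psi_i\le T_i-\Theta_i\le\Psi_i$.
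Since $F$ is hereditary, Lemma \ref{suppress} gives $\Phi_{i,\varepsilon}\in F$ such that
\[\|\Phi_{i,\varepsilon}\|\le(1+\varepsilon^{-1})R,\qquad T_i\le\Phi_{i,\varepsilon}+\Theta_i+\varepsilon\Psi_i.\]
Along a subnet, the three bounded nets on the right converge point-$\sigma$-weakly, and the limit of $\Phi_{i,\varepsilon}$ lies in $F$.
Thus $D(T)\le t+\varepsilon+\varepsilon R$, and the claim follows as $\varepsilon\to0$.

If $F$ is convex, then so is $G$, and $G$ is weakly$^*$ closed by the Krein-\v Smulian theorem.
Take $u\in E$ with $\|u\|=1$ and $u(v')>\sup_Gu$.
Since $-C\subset G$, we have $u\in E^+$, and then $u(v')>\sup_Fu+t$.

In general, the Banach-Dieudonn\'e theorem gives a norm compact absolutely convex set $L\subset E$ with $(v'+L^\circ)\cap G=\emptyset$.
Define the norm compact set
\[K:=\{u/\|u\|:u\in L\cap E^+,\ u(v')\ge1\}.\]
Let $v\in F$.
Then $v'-v$ lies outside the convex set $W:=L^\circ+tQ-C$, which contains the absorbing set $L^\circ$.
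By the Hahn-Banach theorem there is a non-zero linear functional $u$ on $X$ with $u(v'-v)\ge\sup_Wu$, and we may normalize it by $\sup_{L^\circ}u=1$.
Since $L$ is compact for pointwise convergence on $X$, the bipolar theorem in the algebraic dual of $X$ gives $u\in L$.
As $u$ is bounded above on $-C$, it is positive, and
\[u(v')\ge u(v'-v)\ge\sup_Wu=1+t\|u\|.\]
So $u/\|u\|$ belongs to $K$ and exceeds $t$ at $v'-v$.
\end{proof}

\begin{theorem}\label{margin}
Under the assumptions of Theorem A, we have $0<d\le1$ and $D(v')\ge m(d)$.
In each row and for each $d\in(0,1]$, equality occurs for a closed convex hereditary set of $2\times2$ matrices.
\end{theorem}
\begin{proof}
The set $F$ is norm closed and contains zero, so $0<d\le1$.
Suppose that $D(v')<\delta<m(d)$, and take $v\in F$ and $w\in C$ with $v'\le v+w$ and $\|w\|\le\delta$.
In the rows (1) and (3), Lemma \ref{distance} (1) gives $d\le\sqrt\delta<d$, a contradiction.
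In the other rows $\delta<m(d)\le\frac12$, and Lemma \ref{distance} (2) gives the contradiction
\[d\le2\sqrt{\delta(1-\delta)}<2\sqrt{m(d)(1-m(d))}=d.\]
For the row (2), the lemma is applied in $\CP(M,\mathbb C)$, and we use that a positive functional dominated by a normal one is normal.

Let $F:=\{\lambda e_{11}:\lambda\ge0\}\subset M_2(\mathbb C)$, and let $v'$ be the projection onto the line through $(\cos\alpha,\sin\alpha)$.
For $\varepsilon>0$ and large $\lambda$ we have $v'\le\lambda e_{11}+(\sin^2\alpha+\varepsilon)e_{22}$.
Hence $D(v')\le\sin^2\alpha$ for both the operator norm and the trace norm.
For the operator norm and $0<\alpha\le\frac\pi2$, the second column shows $\|v'-\lambda e_{11}\|\ge\sin\alpha$, with equality at $\lambda=1$, so $d=\sin\alpha$.
For the trace norm and $0<\alpha\le\frac\pi4$, we have
\[\|v'-\lambda e_{11}\|_1^2=(\lambda-\cos2\alpha)^2+\sin^22\alpha,\]
so $d=\sin2\alpha$.
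In both cases $m(d)=\sin^2\alpha$.
The first case covers the rows (1), (3), and the second covers (2), (4), (5).
\end{proof}

Two features of Theorem A cannot be simplified.
First, $K$ cannot always be finite.
Let $F$ be the set of elements of $M_2(\mathbb C)^+$ of rank at most one.
Finitely many non-zero tests are all strictly positive at some rank-one projection $p$, so $(*)$ fails at $v=\lambda p$ for large $\lambda$.

Second, algebraic tensors $x$ do not suffice in (5), even for convex $F$.
Let $A=C_r^*(\mathbb F_2)\subset M=L(\mathbb F_2)\subset B(\ell^2(\mathbb F_2))$, with the canonical trace $\tau$.
Let $F$ consist of those $\Phi$ for which $\Phi_\tau$ vanishes on the kernel of $A\otimes_{\max}M'\to A\otimes_{\min}M'$.
This is a hereditary convex cone with closed bounded parts, and it omits the inclusion map since $\mathbb F_2$ is not amenable.
A separating test must vanish on $F$, and in particular on all maps $\omega(\cdot)z$ with $\omega\in A^{*+}$ and $z\in M^+$.
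The only element of $E_0$ with this property is zero.

We turn to Theorem B, whose three parts follow from the next three theorems.
The empty set needs no discussion, so we assume that $0\in F$.
We write $s(x)$ for the support projection of $x\ge0$.

\begin{theorem}\label{commutative}
A commutatively monotone closed convex hereditary set $F\subset M^+$ is monotone closed.
\end{theorem}
\begin{proof}
Let $\varphi$ and $\nu$ be as in Section 2.4, and let $x_i\in F$ increase to $x\in M^+$.
Since $x$ is the supremum of an increasing sequence of positive step functions of $x$, it suffices to prove $y\in F$ whenever $0\le y\le x$ and $y$ has finite spectrum.
Write $y^{\frac12}=cx^{\frac12}$ with a contraction $c\in M$.
Write also $x_i=x^{\frac12}h_ix^{\frac12}$ with $0\le h_i\le s(x)$, so that $h_i$ increases to $s(x)$.
The elements $a_i:=ch_ix^{\frac12}$ satisfy $\nu(a_i)\le\nu(h_i^{\frac12}x^{\frac12})\le1$.
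Call a projection $q$ \emph{good} if $\lim_i\nu(q(y^{\frac12}-a_i))=0$.

We show that every non-zero projection $e$ majorizes a non-zero good projection.
Lemma \ref{egorov}, applied to the decreasing net $c(s(x)-h_i)c^*$, gives a non-zero projection $e'\le e$ such that
\[\varepsilon_i:=\|e'c(s(x)-h_i)^{\frac12}\|\]
decreases to zero.
We have $\|e'(y^{\frac12}-a_i)\|\le\varepsilon_i\|x\|^{\frac12}$, and for $j\ge i$,
\[\nu(e'(a_j-a_i))\le\|e'c(h_j-h_i)^{\frac12}\|\,\varphi(x_j-x_i)^{\frac12}\le\varepsilon_i.\]
Choose an increasing sequence $i_n$ with $\varepsilon_{i_n}\to0$.
Lemma \ref{complete}, applied to $s_n:=e'a_{i_n}$, gives a non-zero projection $q\le e'$ with $\nu(q(y^{\frac12}-a_{i_n}))\to0$.
This $q$ is good, because
\[\nu(q(y^{\frac12}-a_j))\le\nu(q(y^{\frac12}-a_{i_n}))+\varepsilon_{i_n},\qquad j\ge i_n.\]

By Zorn's lemma, there is an orthogonal family of good projections with sum $1$, each lying under an eigenprojection of $y$.
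A finite sum $q$ of its members is good by the triangle inequality.
Hence $\nu(qy^{\frac12})\le1$, that is, $qy\in F$.
These elements $qy$ commute with each other and increase to $y$, so $y\in F$.
\end{proof}

\begin{theorem}\label{norm}
A convex hereditary set $F\subset M^+$ is $\sigma$-weakly closed if and only if it is norm closed and monotone closed.
\end{theorem}
\begin{proof}
Necessity is clear.
For sufficiency, recall that the $\sigma$-weak and $\sigma$-strong closures of a convex set agree.
By the Krein-\v Smulian theorem, we therefore need only show $x\in F$ when a bounded net $x_i\in F$ converges $\sigma$-strongly to $x$.
In this case $b_i:=(x_i^{\frac12}-x^{\frac12})^2\to0$ $\sigma$-weakly.

Let $\rho\in M_*^+$ have support $e$, and choose indices $i_n$ with $\rho(b_{i_n})\to0$.
Since $\rho$ is faithful on $eMe$, the bounded sequence $eb_{i_n}e$ tends to zero $\sigma$-weakly.
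Apply Lemma \ref{egorov} to this sequence and $e$ to obtain a projection $e_1$, then to the resulting subsequence and $e-e_1$ to obtain $e_2$, and so on, with $\varepsilon=k^{-1}$ at stage $k$.
The projections $p_k:=e_1+\dots+e_k$ increase to $e$, and $\|(x_{i_n}^{\frac12}-x^{\frac12})p_k\|\to0$ along the $k$th subsequence.
Since $x_{i_n}^{\frac12}p_kx_{i_n}^{\frac12}\le x_{i_n}$ belongs to $F$, norm closedness gives $x^{\frac12}p_kx^{\frac12}\in F$.
Monotone closedness gives $x^{\frac12}ex^{\frac12}\in F$.
The supports of positive normal functionals form an upward directed family with supremum $1$, so $x\in F$.
\end{proof}

\begin{theorem}\label{finite}
The following are equivalent for a von Neumann algebra $M$.
\begin{enumerate}
\item[(1)] $M$ is finite.
\item[(2)] Every monotone closed convex hereditary subset of $M^+$ is $\sigma$-weakly closed.
\item[(3)] Every monotone closed convex hereditary subset of $M_*^+$ is norm closed.
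\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $M$ is finite, and let $F$ be a monotone closed convex hereditary subset of $M^+$ or $M_*^+$.
By Theorem \ref{norm}, it suffices in both cases to prove $x\in F$ when a sequence $x_n\in F$ converges to $x$ in norm.
The supports $e$ of finite normal traces are central and increase to $1$, and it is enough to prove $ex\in F$ for each of them.
We may thus assume that $M$ has a faithful normal tracial state $\tau$.
We identify $M_*$ with $L^1(M,\tau)$ and treat both cases in the $*$-algebra of operators affiliated with $M$.

Fix $0<\lambda<1$, and put
\[z_n:=\lambda x_n+(1-\lambda)\sum_{k=1}^n2^{-k}x_k\in F,\qquad z:=\lambda x+(1-\lambda)\sum_{k=1}^\infty2^{-k}x_k.\]
Then $\|z-z_n\|_1\to0$ and $s(z_n)\le s(z)$.
Let $r_n:=(\lambda z-z_n)_+$ and $f_n:=s(r_n)\le s(z)$.
Since $\tau(f_n(\lambda z-z_n))\ge0$, we have
\[(1-\lambda)\tau(f_nz)\le\tau(f_n(z-z_n))\to0.\]
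For each $\eta>0$ we also have $\tau(f_n)\le\tau(1_{(0,\eta)}(z))+\eta^{-1}\tau(f_nz)$, so $\tau(f_n)\to0$.
After passing to a subsequence of $z_n$, we may assume $\sum_n\tau(f_n)<\infty$.

For fixed $n$, put $w:=z_n+r_n\ge\lambda z\ge\lambda^2x$.
There are contractions $k_0,k_1,k_2\in Ms(w)$ with
\[\lambda x^{\frac12}=k_0w^{\frac12},\qquad z_n^{\frac12}=k_1w^{\frac12},\qquad r_n^{\frac12}=k_2w^{\frac12},\]
and they satisfy $k_1^*k_1+k_2^*k_2=s(w)$.
With the contractions $c_n:=k_1k_0^*$ and $d_n:=k_2k_0^*$, we obtain
\[\lambda x^{\frac12}=w^{\frac12}k_0^*=z_n^{\frac12}c_n+r_n^{\frac12}d_n.\]
The right support $g_n$ of $f_nd_n$ satisfies $\tau(g_n)\le\tau(f_n)$.
Hence the projections $p_n:=1-\bigvee_{l\ge n}g_l$ increase to $1$.
As $r_n^{\frac12}d_np_n=0$, we have
\[\lambda^2x^{\frac12}p_nx^{\frac12}=z_n^{\frac12}c_np_nc_n^*z_n^{\frac12}\le z_n.\]
The left sides therefore belong to $F$, and they increase to $\lambda^2x$.
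Thus $\lambda^2x\in F$, and $\lambda\uparrow1$ gives $x\in F$.

For the converse we use the example of Choi and Jo \cite{CJ26}.
Let $\xi_0,\xi_1,\dots$ be an orthonormal basis of $\ell^2$, and write $[\xi]:=\langle\,\cdot\,,\xi\rangle\xi$.
They prove that the subadditive weight
\[\varphi_0(x):=\inf\Bigl\{\|a\|_1:a\in(\ell^1)^+,\ x\le\sum_{k\ge1}a_k[\xi_0+\xi_k]\Bigr\}\]
on $B(\ell^2)$ preserves directed suprema and satisfies $\varphi_0([\xi_0])=\infty$.
Thus $F_0:=\{\varphi_0\le1\}$ is a monotone closed convex hereditary set of trace class operators that omits $[\xi_0]$.
On the other hand, the operators
\[y_n:=\Bigl[\xi_0+\frac1n\sum_{k=1}^n\xi_k\Bigr]\le\frac1n\sum_{k=1}^n[\xi_0+\xi_k]\]
belong to $F_0$ and converge to $[\xi_0]$ in trace norm.

If $M$ is not finite, then it contains a non-zero system of matrix units $(e_{ij})_{i,j\ge0}$, which defines a normal embedding $\iota:B(\ell^2)\to M$.
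For a normal state $\rho$ with $\rho(e_{00})=1$, the formula $\kappa(x):=(\rho(e_{0i}xe_{j0}))_{i,j}$ defines a normal positive map $\kappa:M\to B(\ell^2)$ with $\kappa\circ\iota=\mathrm{id}$.
The sets
\[\{x\in M^+:\kappa(x)\in F_0\},\qquad\{\omega\in M_*^+:\text{the density of }\omega\circ\iota\text{ lies in }F_0\}\]
are convex, hereditary, and monotone closed.
They contain the norm convergent sequences $\iota(y_n)$ and $\operatorname{Tr}(y_n\kappa(\cdot))$ respectively, but not their limits.
So (2) and (3) both fail.
\end{proof}

\begin{proof}[Proof of the corollary]
Put $F:=\{\varphi\le1\}$.
This set is monotone closed by Theorem \ref{commutative}, so $\varphi$ preserves directed suprema by homogeneity.
If $\varphi$ is norm lower semi-continuous, then $F$ is $\sigma$-weakly closed by Theorem \ref{norm}.
Whenever $0<\lambda<\varphi(x)$, Theorem A (1) then gives $\omega\in M_*^+$ with $\omega(x)>\lambda$ and $\omega\le1$ on $F$, and the latter means $\omega\le\varphi$.
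Hence $\varphi$ is a supremum of positive normal functionals.
The converse is clear.

If $M$ is finite, then $F$ is closed by Theorem \ref{finite}.
If $\varphi(1)<\infty$, then $|\varphi(x)-\varphi(y)|\le\varphi(1)\|x-y\|$.
If $M$ is not finite, then $\varphi_0\circ\kappa$ preserves directed suprema and is not norm lower semi-continuous.
\end{proof}

\end{document}
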